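# The range of validity of Wiener's criterion for parabolic equations of $p$-Laplace type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which $p,q>1$ boundary regularity for $u_t=|\nabla u|^{q-p}\Delta_pu$, in dimension $n\ge2$, can be characterized by a Wiener test built from a subadditive capacity. This is possible exactly when $q=p>2n/(n+1)$, the range covered by Evans–Gariepy and Avelin–Parviainen. In all other cases we construct two domains and a point that is irregular for both but regular for their intersection. These cases include the critical and subcritical $p$-parabolic equation, and the normalized $p$-parabolic equation with $p\neq2$. We also show that one barrier does not imply regularity for any $q>2$.

## 1. Introduction

For $p,q>1$ consider
$$u_t=\Delta_p^qu:=|\nabla u|^{q-p}\operatorname{div}(|\nabla u|^{p-2}\nabla u).\tag{1}$$
This is the $p$-parabolic equation when $q=p$ and the normalized equation when $q=2$. A boundary point $\xi_0$ of a bounded open set $\Theta\subset\mathbb R^{n+1}$ is *regular* if the upper Perron solution satisfies $\overline Hf(\xi)\to f(\xi_0)$ as $\xi\to\xi_0$, for every $f\in C(\partial\Theta)$.

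Kurkinen [K], extending [BBGP], characterized regularity for (1) by barrier families. The central problem is to find a Wiener criterion, that is, a test of the size of the complement in terms of capacity. Put $p_c=2n/(n+1)$. The best known results are the following.

* For $q=p$ and cylindrical domains, the elliptic criterion of Wiener, Maz'ya and Kilpeläinen–Malý [KM] decides lateral regularity for every $p>1$ [KL, BBGP].
* For the heat equation in arbitrary domains, the capacity criterion is due to Lanconelli and Evans–Gariepy [EG].
* For $n\ge2$ and $q=p>p_c$, $p\ne2$, Avelin and Parviainen [AP1] recently proved a Wiener criterion in arbitrary domains.

To my knowledge, the cases $q=p\le p_c$ and $q\ne p$ were open. We settle both negatively by studying the following property.

**(U)** If $\xi_0\in\partial(\Theta_1\cap\Theta_2)$ is an irregular boundary point of both $\Theta_1$ and $\Theta_2$, then it is irregular for $\Theta_1\cap\Theta_2$.

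In the language of potential theory, (U) says that a union of two thin sets is thin.

**Theorem A.** *Let $n\ge2$ and $p,q>1$. Equation (1) has property (U) if and only if $q=p>p_c$.*

The "if" part is a short deduction from known criteria. The "only if" part is the main result.

**Corollary B.** *Let $n\ge2$, and let $q\ne p$ or $q=p\le p_c$. There is no family of $[0,\infty]$-valued functions $\mathcal W_a$ on closed subsets of $\mathbb R^{n+1}$ with both of these properties:*

1. *A point $0\in\partial\Theta$ is regular if and only if $\mathcal W_a(\Theta^c)=\infty$ for every $a$.*
2. *For all $a_1,a_2$ there are $a$ and $C$ such that $\mathcal W_a(E_1\cup E_2)\le C(\mathcal W_{a_1}(E_1)+\mathcal W_{a_2}(E_2))$.*

Indeed, these two properties imply (U). The corollary excludes every series $\sum_jc_j\,\mathcal C_j(E\cap A_j)^\theta$ with subadditive set functions $\mathcal C_j$, whatever the sets $A_j$, the weights $c_j>0$ and the exponent $\theta>0$. It also excludes the intrinsic capacity criterion of [AP1] (see Section 6), so the restriction $p>p_c$ there is optimal. It does not exclude criteria stated in terms of exact nonlinear potentials, which need not satisfy property 2.

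For the $p$-parabolic equation we prove more. Write $Q=B_1\times(-1,0)$, and let $\operatorname{Cap}_p$ be the elliptic $p$-capacity relative to $\mathbb R^n$. If $Z$ lies in countably many time slices, $|Z|$ denotes the sum of the $n$-dimensional measures of its slices.

**Theorem C.** *Let $n\ge2$ and $1<q=p\le p_c$. There are a compact set $X\subset B_1$ containing $0$, and a relatively closed set $Z\subset Q$ lying in countably many time slices, such that the origin is irregular for*
$$\Theta_1=(B_1\setminus X)\times(-1,0)\qquad\text{and}\qquad\Theta_2=Q\setminus Z,$$
*but regular for $\Theta_1\cap\Theta_2$. Moreover,*
$$|Z\cap(\overline B_r\times[-\tau,0])|\le o(1)\,\tau\operatorname{Cap}_p(X\cap\overline B_{2r})\qquad\text{as }\min\{r,\tau\}\to0.\tag{2}$$

Up to constants, the left side of (2) bounds the parabolic capacity of that part of $Z$, while $\tau\operatorname{Cap}_p(K)$ is a lower bound for the capacity of $K\times I$ when $|I|=\tau$ [MS]. Thus an irregular point of a cylinder becomes regular after removing a set of relatively negligible capacity. This holds in all cylinders with vertex at the point, of any shape.

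Finally, a *barrier* at $\xi_0$ is a positive supersolution that tends to $0$ at $\xi_0$ and has positive lower limit at every other boundary point. One barrier implies regularity if $q=2$, but not if $q<2$ [BBG], [K, §6]. The case $q>2$ was left open in [K]. A counterexample for $2<q=p<n$ is given in [AP2]. We settle all remaining cases.

**Theorem D.** *For every $n\ge1$, $p>1$ and $q>2$, there is a bounded domain with an irregular boundary point that admits a barrier.*

**Methods.** For $q\ne p$, the obstruction is the failure of mass conservation. We magnify it by lacunary products, following the strategy of Wolff [W] and Llorente–Manfredi–Wu [LMW] for $p$-harmonic measure.

For $q=p\le p_c$ mass is locally conserved, and the mechanism is different. We show that a weak source, whose own effect dies out, can amplify the potential of a small ball by an arbitrary factor. We then replace the source by a finely striped obstacle, in the spirit of [CM].

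## 2. Tools

Supersolutions are viscosity supersolutions in the sense of [OS] and [K, Definition 2.2]. Equivalently, they are the lower semicontinuous functions, finite on a dense set, that obey comparison with continuous solutions in cylinders [K, Lemma 8.2]. For $q=p$ they are the $p$-superparabolic functions, and solutions are the continuous weak solutions [JLM]. A function $u$ is a subsolution if $-u$ is a supersolution.

The function $\overline Hf$ is the infimum of the *upper class*: the supersolutions that are bounded below and have lower limits at least $f$ on all of $\partial\Theta$. The lower class and $\underline Hf=-\overline H(-f)$ are defined symmetrically. Since $\underline Hf\le\overline Hf$ [K, Theorem 3.1], the origin is regular as soon as
$$\liminf_{\xi\to0}\underline Hf(\xi)\ge f(0)\quad\text{for all }f\in C(\partial\Theta).\tag{3}$$

We use four standard facts. Throughout, $\|\cdot\|$ is the supremum norm and $BUC$ means bounded and uniformly continuous.

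**(F1)** Being a supersolution is a local property. It is preserved by minima, translations, addition of a smooth nondecreasing function of $t$, and the scalings $u\mapsto au(bx,a^{q-2}b^qt)$ with $a,b>0$.

**(F2)** Let $u$ be $C^1$, and $C^2$ where $\nabla u\ne0$. Then $u$ is a supersolution if $u_t\ge\Delta_p^qu$ where $\nabla u\ne0$ and $u_t\ge0$ elsewhere. An example, with $q'=q/(q-1)$ and $M>0$, is
$$P_M(x,t)=M|x|^{q'}+(Mq')^{q-1}\Big(n+\frac{p-q}{q-1}\Big)t.$$

**(F3)** Supersolutions may jump upward in time. Precisely, let $u$ be a supersolution in $D\times(a,b)$ and in $D\times(b,c)$, continuous up to $t=b$ from each side, with $u(\cdot,b+)\ge u(\cdot,b-)=u(\cdot,b)$. Then $u$ is a supersolution in $D\times(a,c)$, as one sees by applying comparison before and after time $b$. Likewise, subsolutions may jump downward.

**(F4)** For $\phi\in BUC(\mathbb R^n)$, the Cauchy problem has a unique solution $S_t\phi$ that is $BUC$ on finite time intervals, and comparison holds in this class [OS]. Hence $S_t$ is a contraction in $\|\cdot\|$, and it preserves periods and moduli of continuity. Uniformly bounded solutions are locally equicontinuous, and their locally uniform limits are solutions [IJS], [K, §2].

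**Lemma 1.** *Let $\phi_k$ be uniformly bounded, have a common modulus of continuity, and converge locally uniformly to $\phi$. Then $S_t\phi_k\to S_t\phi$ locally uniformly in $\mathbb R^n\times[0,\infty)$.*

*Proof.* Given $\eta>0$, compare $S_t\phi_k$ over $B_1(x_0)$ with $\phi_k(x_0)\pm(\eta+P_M(x-x_0,t))$, where $M$ is large and independent of $k$ and $x_0$. This shows that $\|S_t\phi_k-\phi_k\|\to0$ as $t\to0$, uniformly in $k$. By (F4), the solutions have a common modulus of continuity in $(x,t)$. Every subsequential limit equals $S_t\phi$ by uniqueness. ∎

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $\phi\in C(\mathbb T^n)$. Equicontinuity of the solutions $(S_{R^qt}\phi)(Rx)$ at $t=1$ shows that $\operatorname{osc}S_t\phi\to0$ as $t\to\infty$. The maximum of $S_t\phi$ decreases and its minimum increases. Therefore $S_t\phi$ converges uniformly to a constant $L(\phi)$.

The functional $L$ is translation invariant and $1$-Lipschitz. By scaling and oddness,
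$$L(a\phi+b)=aL(\phi)+b\qquad(a,b\in\mathbb R).\tag{4}$$
If $q=p$, the weak formulation shows that $\int_{\mathbb T^n}S_t\phi$ is constant, so $L(\phi)=\int_{\mathbb T^n}\phi$.

**Lemma 2.** *Let $\Psi\in BUC(\mathbb R^n\times\mathbb T^n)$. Put $\Psi^\lambda(x)=\Psi(x,x/\lambda)$ and $\overline\Psi(x)=L(\Psi(x,\cdot))$. For each $t>0$, we have $\|S_t\Psi^\lambda-S_t\overline\Psi\|\to0$ as $\lambda\to0$.*

*Proof.* Fix $\eta>0$. The functions $\Psi(x,\cdot+z)$ form a precompact subset of $C(\mathbb T^n)$. By contraction, there is $T$ such that $\|S_T\psi-L(\psi)\|\le\eta$ for all $\psi$ in its closure.

Take any $\lambda_k\to0$ and $x_k\in\mathbb R^n$. Along a subsequence, $\Psi(x_k,x_k/\lambda_k+\cdot)$ converges uniformly to some $\psi$. Then $\phi_k(y)=\Psi^{\lambda_k}(x_k+\lambda_ky)$ converges locally uniformly to $\psi$. Scaling and Lemma 1 give
$$(S_{\lambda_k^qT}\Psi^{\lambda_k})(x_k)=S_T\phi_k(0)\to S_T\psi(0),\qquad\overline\Psi(x_k)\to L(\psi).$$
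Hence $\limsup_{\lambda\to0}\|S_{\lambda^qT}\Psi^\lambda-\overline\Psi\|\le\eta$. Since $S_{\lambda^qT}\overline\Psi\to\overline\Psi$ uniformly, contraction proves the claim. ∎

Given times $t_0<\dots<t_{k-1}$ and *kicks* $\phi_i\in BUC$, define the *kicked solution* $U=U[\phi_i]$ by $U=0$ for $t\le t_0$ and
$$U(\cdot,t)=S_{t-t_i}\big(U(\cdot,t_i)+\phi_i\big),\qquad t_i<t\le t_{i+1}.$$
For $i=k-1$ this formula is used for all $t>t_{k-1}$.

A *screen* is a finite union $\bigcup_iA_i\times\{t_i\}$ with $A_i$ compact. It is *$\eta$-negligible in $(a,b)$* if all $t_i\in(a,b)$ and there are kicks $\phi_i\ge0$ with $\phi_i\ge2$ on $A_i$ and $U(\cdot,b)\le\eta$. A relatively closed set $E\subset Q$ is *thin* if the origin is an irregular boundary point of $Q\setminus E$.

**Lemma 3.** *Let the screens $Z_j\subset Q$ be $\eta_j$-negligible in $(a_j,b_j)$, where $b_j<a_{j+1}$, $a_j\uparrow0$ and $\sum\eta_j<1$. Then $\bigcup_jZ_j$ is thin.*

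*Proof.* Let $U_j$ be the corresponding kicked solutions. Put $W_j(x,t)=U_j(x,t+\sigma_j)$ for $t\le b_j$, and $W_j=\eta_j$ for $t>b_j$. By (F3), $W_j$ is a nonnegative supersolution. For small $\sigma_j>0$, it vanishes for $t\le a_j$ and is at least $1$ on $Z_j$.

In $\{t<0\}$, the sum $W=\sum W_j$ is locally one $W_j$ plus a constant, so it is a supersolution. Let $f(\xi)=(1-|\xi|)_+$. For every $\delta>0$, the function $W+\delta/|t|$ belongs to the upper class of $f$. Thus $\overline Hf\le W$. But $W\le\sum\eta_i<f(0)$ whenever $b_j<t<a_{j+1}$. ∎

## 3. Failure of (U) for $q\ne p$

In this section $n\ge2$ and $q\ne p$.

**Lemma 4.** *There is a positive $\varphi\in C(\mathbb T^n)$ with $L(\varphi)<1$ and $\int_{\mathbb T^n}\log\varphi>0$.*

*Proof.* Let $\phi$ be the periodic extension of $(1-|3x|^k)_+^k$, where $k>\max\{2,q'\}$ is an even integer. The function $D=\Delta_p^q\phi$, extended by zero where $\nabla\phi=0$, is continuous. With $r=|x|$ and $m=|\phi_r|^{q-1}$,
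$$D=-\frac{p-1}{q-1}m'-\frac{n-1}{r}m,\qquad\int_{\mathbb T^n}D=|\mathbb S^{n-1}|\,(n-1)\frac{p-q}{q-1}\int_0^{1/3}m\,r^{n-2}\,dr\ne0.$$

By (F2) and comparison, $|S_t\phi-\phi|\le\|D\|t$. We claim that $(S_t\phi-\phi)/t\to D$ almost everywhere as $t\to0$.

Suppose $\nabla\phi(x_0)\ne0$. Given $\eta>0$, choose $r$ so that $\nabla\phi\ne0$ and $|D-D(x_0)|\le\eta$ on $\overline B_r(x_0)$. For a short time,
$$\phi+t\big(D(x_0)+2\eta+2\|D\|\,|x-x_0|^2/r^2\big)$$
is a classical supersolution over this ball, and it dominates $S_t\phi$ on the parabolic boundary. If $\phi$ vanishes near $x_0$, use $P_M(x-x_0,t)$ instead, with $M$ arbitrarily small. These comparisons give the upper limit in the claim. The lower limit is symmetric.

It follows that $\int S_t\phi\ne\int\phi$ for small $t>0$, whereas $L(S_t\phi)=L(\phi)$. So $L$ differs from the mean on one of these two functions. By (4), there is $\psi$ with $L(\psi)<0<\int\psi$. Take $\varphi=1+\eta\psi$ with $\eta>0$ small. ∎

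**Proposition 5.** *There is $m=m(n,p,q)$ such that for all $\tau,\eta>0$ there are nonnegative $\phi_1,\dots,\phi_m\in BUC$ with*
$$\max_k\phi_k\ge2\ \text{ on }\mathbb R^n,\qquad S_\tau\phi_k\le\eta\ \text{ for every }k.$$

*Proof.* Let $\theta=L(\varphi)\in(0,1)$. Riemann sums of $\log\varphi$ converge uniformly, so there are $z_1,\dots,z_m$ with $\prod_k\varphi(y+z_k)\ge1$ for all $y$. Choose $N$ with $3\theta^N\le\eta$, and set
$$\Pi_{k,i}(x)=2\theta^{N-i}\prod_{l=1}^i\varphi(x/\lambda_l+z_k),\qquad0\le i\le N.$$
For $\Psi(x,y)=\theta^{-1}\Pi_{k,i-1}(x)\varphi(y+z_k)$ we have $\Psi^{\lambda_i}=\Pi_{k,i}$, and $\overline\Psi=\Pi_{k,i-1}$ by (4). By Lemma 2 we can choose $\lambda_1,\dots,\lambda_N$ successively so that
$$\|S_\tau\Pi_{k,i}-S_\tau\Pi_{k,i-1}\|\le\theta^N/N\quad\text{for all }k,i.$$
Then $\phi_k=\Pi_{k,N}$ satisfies $S_\tau\phi_k\le3\theta^N$, and $\prod_k\phi_k\ge2^m$ everywhere. ∎

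*Proof that (U) fails.* Let $t_j=-2^{-j}$ for $j\ge1$. By Proposition 5, the disc $\overline B_{1/2}\times\{t_j\}$ is a union of $m$ screens $Z_{k,j}$, each $2^{-j-1}$-negligible in $(\frac65t_j,\frac45t_j)$. By Lemma 3, each set $E_k=\bigcup_jZ_{k,j}$ is thin.

We show that the origin is regular for $\Theta=Q\setminus\bigcup_kE_k$. Given $f$ and $\eta>0$, choose $r<1/2$ so that $f\ge f(0)-\eta$ on $\partial\Theta\cap(\overline B_r\times[-r,0])$. Choose $M$ with $Mr^{q'}>f(0)-\min f$. For $|t_j|<r$, put $u=\min f$ when $t\le t_j$, and
$$u=\max\{\min f,\ f(0)-\eta-P_M(x,t-t_j)\}\quad\text{when }t>t_j.$$
The jump of $u$ lies in a removed disc, and $u$ belongs to the lower class of $f$. Letting $j\to\infty$ and then $\eta\to0$ gives (3).

Let $k\ge2$ be the least index for which $E_1\cup\dots\cup E_k$ is not thin. The domains $Q\setminus(E_1\cup\dots\cup E_{k-1})$ and $Q\setminus E_k$ violate (U). ∎

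## 4. Amplification for $q=p\le p_c$

In Sections 4 and 5, $n\ge2$ and $1<q=p\le p_c$. Put
$$\alpha=\frac{n-p}{p-1},\qquad\kappa=\alpha-n,\qquad\beta=\kappa+1,\qquad s=\frac1{2-p}>1.$$
The hypothesis $p\le p_c$ says exactly that $\kappa\ge0$. We also have $s(p-1)=s-1$ and $\alpha=s(\kappa+p)>s\beta$.

A ball of radius $\rho$ held at height $1$ has stationary potential $\rho^\alpha$ at distance $1$. The next proposition obtains a much larger value from the much smaller height $\varepsilon$. It uses a source $F^*$ that by itself leaves almost nothing at time $0$, even after multiplication by $8/\varepsilon$.

**Proposition 6.** *For every $\varepsilon\in(0,1)$ there are $\rho\in(0,1/8]$, $T>0$, bounded nonnegative Lipschitz functions $v,w$ and continuous functions $F,F^*$ on $\mathbb R^n\times[-T,0]$ with the following properties.*

* **(a)** *$v_t-\Delta_pv=F$ and $v\le\varepsilon$. The function $v$ vanishes for $|x|\ge1$ and for $t=-T$, and $v(\frac34e_1,0)\ge2\rho^\alpha/\varepsilon$.*
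* **(b)** *$F^*\ge0$, $F^*=0$ for $|x|\ge\frac14$, and $F\le F^*$ for $|x|\ge\rho$. For every $t$, $\int F^*(x,t)\,dx\le\frac14\varepsilon^2\rho^{n-p}$.*
* **(c)** *$w_t-\Delta_pw\ge8F^*/\varepsilon$ weakly, and $w(\cdot,0)\le\frac12\rho^\alpha$.*

*In particular, (a) gives $\rho^\alpha\le\varepsilon^2$.*

*Proof.* For $g\ge0$, consider the radial function $u_g(x,t)=\int_{|x|}^\infty g(y,t)y^{-\alpha-1}\,dy$. Its flux $r^{n-1}|\partial_ru_g|^{p-1}$ equals $g^{p-1}$. Therefore
$$r^\alpha(\partial_tu_g-\Delta_pu_g)=\int_r^\infty g_t(y,t)\Big(\frac ry\Big)^\alpha\frac{dy}y+r^{\kappa+1}\partial_r(g^{p-1})=:\mathrm I+\mathrm{II}.\tag{5}$$

Define
$$\ell(r)=1+\int_r^1y^{-\kappa-1}\,dy,\qquad0<r\le1.$$
Roughly, $\ell(r)$ is the time needed for a change of flux at radius $r$ to reach radius $1$. Since $\kappa\ge0$, we have $\ell(r)\to\infty$ as $r\to0$. This is the essential use of $p\le p_c$. Since $-r\ell'=r^{-\kappa}=1+\kappa(\ell-1)$, we also have
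$$r^{-\kappa}\le\beta\ell(r),\qquad\ell(r)\le(y/r)^\beta\ell(y)\quad(r\le y\le1).\tag{6}$$

We shall choose a large $K\ge1$, then $z$ and $M\ge1$, then a small $\delta$, and finally a small $R<1$. Constants $c,C$ depend only on $n,p$. Constants $C_K$ may also depend on $K$.

**Step 1: construction of $v$.** Define $r_0<R$ and $T$ by
$$\ell(r_0)=e^{K/\delta}\ell(R),\qquad T=e^{1/\delta}\ell(r_0).$$
Take $\delta\le1/(16\beta)$. Then (6) gives $r_0\le R/16$. Put
$$\sigma=-Mt,\qquad N=\sqrt{(\ell(r)-\sigma)^2+\sigma^2},\qquad G=\Big(1+\delta\log\frac{\ell(r_0)}N\Big)_+ .$$
Let $\zeta(r)=(1-r/R)_+$. Let $\iota$ be smooth, with $0\le\iota\le1$, $\iota=0$ for $r\le r_0/2$ and $\iota=1$ for $r\ge r_0$. Define
$$\gamma=\frac s{p-1}>s+1,\qquad g=(\iota\zeta G)^\gamma,\qquad v=u_g,\qquad F=v_t-\Delta_pv,$$
where $g=0$ for $r\ge R$.

Both $g$ and $g^{p-1}=(\iota\zeta G)^s$ are $C^1$, so $F$ is continuous. Since $N\ge\max\{\sigma,\ell/\sqrt2\}$, the function $v$ vanishes at $t=-T$.

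By (6), $G\le2+\beta\log(2r/r_0)$ for $r\ge r_0/2$, and $G(r,0)\ge K$ for $3R/4\le r\le R$. Hence
$$v\le C_0r_0^{-\alpha},\qquad v(\tfrac34Re_1,0)\ge cK^\gamma R^{-\alpha},\tag{7}$$
where $C_0$ depends only on $n,p$.

**Step 2: the source.** Let $r_0\le r\le R$. Then $G\le K+2$. If $\sigma\le\ell$, then $N\le\ell$ and so $G\ge1$. Where $G>0$,
$$G_t=\delta M\frac{2\sigma-\ell}{N^2}\le\min\Big\{\frac{2\delta}{|t|},\frac{3\delta M}\ell\Big\},\qquad r^{\kappa+1}G_r=\delta\frac{\ell-\sigma}{N^2}\le\frac{2\delta}\ell\mathbf 1_{\{\sigma\le\ell\}}.\tag{8}$$
Since $\zeta$ decreases, the terms in (5) satisfy
$$\mathrm I\le\frac{C_K\delta}{|t|},\qquad\mathrm{II}\le\frac{C_K\delta}{\ell(r)}\mathbf 1_{\{\sigma\le\ell(r)\}}\le\frac{C_K\delta}{|t|}.\tag{9}$$
We now show that $F\le0$ in two regions.

*The region $r_0\le r\le R/4$, $\sigma\le z\ell(r)$.* Let $z\le2^{-\beta-2}$. For $y\in[r,2r]$ we have $\sigma\le\ell(y)/4$. At such $y$,
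$$G\ge1,\qquad\zeta\ge\tfrac12,\qquad G_t\le-\frac{\delta M}{2\ell(r)}.$$
On the other hand, $G_t(y,t)>0$ requires $\ell(y)<2z\ell(r)$, and hence $y/r>(2z)^{-1/\beta}$. There $G_t\le3\delta M(y/r)^\beta/\ell(r)$. Since $\alpha>\beta$,
$$\mathrm I\le\frac{\delta M}{\ell(r)}\big(-c+C_Kz^{(\alpha-\beta)/\beta}\big).$$
Fix $z=z(K)$ so that the bracket is at most $-c/2$. Since $\mathrm{II}\le C_K\delta/\ell(r)$, we can then fix $M=M(K)$ so large that $\mathrm I+\mathrm{II}\le0$.

*The region $R/4\le r<R$.* By (6) and (8), $rG_r\le2\beta\delta G\le G/8$. Hence $r\partial_r(\zeta G)\le-G/8$, which gives
$$\mathrm{II}\le-\tfrac s8\,r^\kappa\zeta^{s-1}G^s.$$
The same bound on $G_r$ gives $G(y,t)\le2G(r,t)$ for $r\le y\le R$. Also $1/\ell(y)\le\beta R^\kappa\le Cr^\kappa$. Using (8) and $\gamma-1>s$, we obtain
$$\mathrm I\le C_K\delta M\,r^\kappa\zeta^{s-1}G^s.$$
Thus $F\le0$ here once $\delta$ is small in terms of $K$.

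Set $F^*=\iota(r/2)F_+$. It is continuous and dominates $F$ for $r\ge2r_0$. By (9) and the two cases above,
$$F^*\le\frac{C_K\delta}{r^\alpha|t|}\,\mathbf 1_{\{r_0\le r\le R/4,\ \ell(r)\le M|t|/z\}}.$$
Since $r^{n-1-\alpha}\,dr=-d\ell$, it follows that
$$\int F^*(x,t)\,dx\le C_K\delta,\qquad F^*\le C_K\delta\,\frac{|t|^{s-1}}{r^\alpha\ell(r)^s}\,\mathbf 1_{\{r_0\le r\le R/4\}}.\tag{10}$$

**Step 3: construction of $w$.** For a small $\mu=\mu(n,p)\in(0,1)$, let $w=u_{\tilde g}$, where
$$\tilde g(r,t)=\begin{cases}(\mu|t|/\ell(r_0))^s\,(r/r_0)^{n/(p-1)},&r<r_0,\\(\mu|t|/\ell(r))^s,&r_0\le r<1,\\T^s,&r\ge1.\end{cases}$$
The function $w$ is bounded and Lipschitz, because $n/(p-1)>\alpha+1$ and $s>1$. Write $Y(r,t)=|t|^{s-1}r^{-\alpha}\ell(r)^{-s}$.

For $r_0<r<1$, (6) and $s\beta<\alpha$ give
$$-w_t\le C\mu^sY(r,t),\qquad-\Delta_pw=(s-1)\mu^{s-1}Y(r,t).$$
For $r<r_0$ they give
$$-w_t\le C\mu^sY(r_0,t),\qquad-\Delta_pw=nr_0^{-n}\Big(\frac{\mu|t|}{\ell(r_0)}\Big)^{s-1}\ge\frac n\beta\mu^{s-1}Y(r_0,t).$$
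For $r>1$, $w$ is stationary and $p$-harmonic. The flux is continuous at $r_0$. It jumps upward at $r=1$, which contributes a nonnegative measure to $-\Delta_pw$. For small $\mu$ we therefore have
$$w_t-\Delta_pw\ge cY\mathbf 1_{\{r_0<r<1\}}\ge\frac{F^*}{C_K\delta},\qquad w(\cdot,0)\le T^s\le e^{s(K+1)/\delta}R^{-s\beta}.\tag{11}$$

**Step 4: normalization.** Let $a=\varepsilon r_0^\alpha/C_0$ and $\rho=2r_0/R$. Replace $v$ by $av(Rx,a^{p-2}R^pt)$, and do the same for $w$. Rescale $T$ and the sources accordingly; the sources acquire the factor $a^{p-1}R^p$.

By (7), now $v\le\varepsilon$ and $v(\frac34e_1,0)\ge c\varepsilon K^\gamma\rho^\alpha$. Choose $K$ so that (a) holds.

By (10), now $\int F^*dx\le C_K\delta\rho^{n-p}$. Choose $\delta$ so that (b) and the differential inequality in (c) hold.

By (11), now $w(\cdot,0)\le Ce^{s(K+1)/\delta}R^{\alpha-s\beta}\rho^\alpha$. None of the earlier choices depends on $R$, so a small $R$ completes (c). ∎

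## 5. From sources to boundary sets

Let $t_i=-T+iT/k$ for $0\le i\le k$. For a source $F$, write $F_i=\int_{t_i}^{t_{i+1}}F\,dt$ for $0\le i<k$.

**Lemma 7.** *Let $F$ be continuous with compact support in $\mathbb R^n\times[-T,0]$. Let $w$ be bounded and Lipschitz, with $w\ge0$ at $t=-T$ and for large $|x|$. If $w_t-\Delta_pw\ge F$ weakly, then $U[F_i]\le w+o(1)$ uniformly on $\mathbb R^n\times[-T,0]$ as $k\to\infty$.*

*Proof.* We can approximate $F$ uniformly from below by smooth compactly supported functions. By contraction, we may therefore assume that $F$ is smooth. Then $U=U[F_i]$ is Lipschitz in $x$, uniformly in $k$. By Lemma 1 applied to translates, $U\to0$ as $|x|\to\infty$, uniformly in $t$.

Put $e(x,t)=\int_t^{t_{i+1}}F(x,t')\,dt'$ for $t_i<t\le t_{i+1}$. This function is supported in a fixed compact set, and $|e|+|\nabla e|\le C/k$. The function $U-e$ is continuous, has zero initial values, and satisfies $(U-e)_t-\Delta_pU=F$.

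For $\eta>0$, the function $h=(U-e-w-\eta)_+$ has compact support. Let
$$J=|\nabla U|^{p-2}\nabla U-|\nabla w|^{p-2}\nabla w.$$
This field is bounded uniformly in $k$, and $J\cdot(\nabla U-\nabla w)\ge0$. Testing with $h$, using Steklov averages, gives
$$\frac12\int h(x,t)^2\,dx\le-\int_{-T}^t\!\int_{\{h>0\}}J\cdot(\nabla U-\nabla w-\nabla e)\le\frac Ck.$$
Here $C$ is independent of $k$. Since $h$ is uniformly Lipschitz in $x$, we get $\sup h\to0$. ∎

**Proposition 8.** *For every $\varepsilon\in(0,1)$ there are $\rho\le1/8$ with $\rho^\alpha\le\varepsilon^2$, times $a<b<0$, a screen $Z\subset\overline B_{1/4}\times(a,b)$ and a function $V$ on $\{t<0\}$ such that:*

* **(i)** *$Z$ is $\rho^\alpha$-negligible in $(a,b)$.*
* **(ii)** *$|Z\cap\{t\ge-\tau\}|\le\varepsilon\tau\rho^{n-p}$ for all $\tau>0$.*
* **(iii)** *$V$ is a subsolution outside $Z\cup(\overline B_\rho\times\mathbb R)$, and $0\le V\le3\varepsilon$. It vanishes for $|x|\ge2$ and for $t\le a/2$. Near $(\frac34e_1,0)$ it is at least $\rho^\alpha/\varepsilon$.*

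*Proof.* Take the objects of Proposition 6. Put $\eta=\rho^\alpha/8\le\varepsilon/8$ and $\phi(x)=3(2-|x|)_+$. Apply Lemma 7 to $v$, $-v$ and $w$, and fix $k$ so large that
$$|U[F_i]-v|\le\eta,\qquad U[8F_i^*/\varepsilon]\le w+\eta,\qquad|F_i|\le\eta,\qquad F_i^*\le\eta.$$
We also require $S_t\phi\le\eta$ for $|x|\ge2$ and $t\le T/k$.

Fix $\nu>0$ with $4k\nu\le\min\{\eta,\varepsilon T\rho^{n-p}\}$. Put $d_i=\nu+2F_i^*/\varepsilon$, so that $d_i\le1/2$. The function $\chi(y)=2\operatorname{dist}(y_1,\mathbb Z)$ on $\mathbb T^n$ is uniformly distributed in $[0,1]$. For small $\lambda>0$, define
$$A_i=\{x\in\overline B_{1/4}:\chi(x/\lambda)\le d_i(x)\},\qquad Z=\bigcup_{i<k}A_i\times\{t_i\}.$$
As $\lambda\to0$,
$$|A_i|\to\int_{B_{1/4}}d_i\,dx\le\tfrac34\varepsilon\rho^{n-p}T/k.$$
At most $\tau k/T$ of the times $t_i$ lie in $[-\tau,0)$, so (ii) holds for small $\lambda$.

Next define
$$\Psi_i^+(x,y)=2\Big(2-\frac{\chi(y)}{d_i}\Big)_+,\qquad\Psi_i^-(x,y)=F_i-F_i^*+\frac{2F_i^*}{d_i}\Big(1-\frac{\chi(y)}{d_i}\Big)_+.$$
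Their means in $y$ are $4\nu+8F_i^*/\varepsilon$ and $F_i$, respectively. Let $U^\pm$ be the kicked solutions with kicks $\Psi_i^\pm(x,x/\lambda)$.

Recall that $L$ is the mean when $q=p$. By Lemma 2, contraction and induction on $i$, each $U^\pm(\cdot,t_i)$ converges uniformly, as $\lambda\to0$, to the corresponding function for the averaged kicks. For small $\lambda$ we thus have
$$U^+(\cdot,0)\le\tfrac12\rho^\alpha+3\eta<\rho^\alpha,\qquad|U^-(\cdot,t_i)-v(\cdot,t_i)|\le2\eta\quad(0\le i\le k).$$
The kicks of $U^+$ are nonnegative and at least $2$ on $A_i$. Hence (i) holds with $a=-2T$ and $b$ close to $0$.

The $i$th kick of $U^-$ is nonpositive outside $A_i\cup\overline B_\rho$. By (F3), $U^-$ is a subsolution outside $Z\cup(\overline B_\rho\times\mathbb R)$.

Each kick of $U^-$ is at most $\varepsilon+\eta$ and vanishes outside $B_1$. Therefore $U^-(\cdot,t_i+)\le\min\{3\varepsilon,2\eta+\phi\}$. By comparison, $U^-\le3\varepsilon$ everywhere, and $U^-\le3\eta$ for $|x|\ge2$, $t\le0$. The function $V=(U^--3\eta)_+$ satisfies (iii), since its limit at $(\frac34e_1,0)$ is at least $2\rho^\alpha/\varepsilon-5\eta>\rho^\alpha/\varepsilon$. ∎

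### Proof of Theorem C

For each $\varepsilon=2^{-3},2^{-4},\dots$, take the block given by Proposition 8 and repeat it $\lceil\varepsilon/\rho^\alpha\rceil$ times. This gives a sequence of blocks with
$$\varepsilon_j\downarrow0,\qquad\sum_j\rho_j^\alpha\le\frac12,\qquad\sum_j\frac{\rho_j^\alpha}{\varepsilon_j}=\infty.\tag{12}$$

Move the $j$th block by the map $(x,t)\mapsto(r_j(x-\frac34e_1),r_j^pt)$, without changing the values of its functions. Call the resulting objects $Z_j,V_j,a_j,b_j$. Put
$$X_j=\overline B_{\rho_jr_j}(-\tfrac34r_je_1),\qquad Q_j=B_{3r_j}\times(a_j,0).$$
Both $X_j$ and the spatial projection of $Z_j$ lie in $\{r_j/2\le|x|\le r_j\}$. The function $V_j$ vanishes near $\partial Q_j\cap\{t<0\}$.

Choose the $r_j$ successively so small that $Q_1\subset Q$, $a_j\to0$, and
$$r_{j+1}\le\frac{r_j}4,\qquad\rho_{j+1}r_{j+1}\le\frac{\rho_jr_j}2,\qquad a_{j+1}>b_j,\qquad V_j\ge\frac{\rho_j^\alpha}{\varepsilon_j}\ \text{ on }Q_{j+1}.$$
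Set $X=\{0\}\cup\bigcup X_j$ and $Z=\bigcup Z_j$.

**Irregularity for $\Theta_2$.** This follows from Lemma 3 and (12).

**Irregularity for $\Theta_1$.** For $r_j/2\le r<r_{j-1}/2$, subadditivity gives $\operatorname{Cap}_p(X\cap B_r)\le C(\rho_jr_j)^{n-p}$. Hence
$$\int_0^{r_1/2}\Big(\frac{\operatorname{Cap}_p(X\cap B_r)}{r^{n-p}}\Big)^{1/(p-1)}\frac{dr}r\le C\sum_j\rho_j^\alpha<\infty.$$
By [KM, Theorem 1.1], convergence of this integral makes $0$ irregular for the $p$-Laplace equation in $B_1\setminus X$. Lateral regularity in a cylinder is equivalent to elliptic regularity, and regularity does not depend on the future part of the domain [BBGP, Theorems 3.9 and 3.11]. So the origin is irregular for $\Theta_1$.

**Regularity for $\Theta=\Theta_1\cap\Theta_2$.** Let $f\in C(\partial\Theta)$ and $\eta>0$. Choose $j_0$ so that $3\varepsilon_{j_0}\le\eta$ and $f\ge f(0)-\eta$ on $\partial\Theta\cap\overline Q_{j_0}$. Start with the constant $u_{j_0}=m_{j_0}=\min f$.

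Suppose that $u_j$ is in the lower class, that $u_j\ge m_j$ on $\Theta\cap Q_j$, and that $m_j\le f(0)-2\eta$. Define
$$u_{j+1}=\begin{cases}\max\{u_j,m_j+V_j\}&\text{in }\Theta\cap Q_j,\\u_j&\text{in }\Theta\setminus Q_j,\end{cases}\qquad m_{j+1}=m_j+\frac{\rho_j^\alpha}{\varepsilon_j}.$$
The function $u_{j+1}$ equals $u_j$ near $\Theta\cap\partial Q_j$, so it is a subsolution. It belongs to the lower class because $m_j+V_j\le f(0)-\eta$. It is at least $m_{j+1}$ on $\Theta\cap Q_{j+1}$.

By (12), $m_j>f(0)-2\eta$ after finitely many steps. Thus $\underline Hf\ge f(0)-2\eta$ near the origin, which proves (3).

**Estimate (2).** Let $j$ be the first index for which $Z_j$ meets $\overline B_r\times[-\tau,0]$. If there is none, there is nothing to prove. We have $X_j\subset\overline B_{2r}$, and $j\to\infty$ as $\min\{r,\tau\}\to0$. By (ii) and scaling,
$$|Z\cap(\overline B_r\times[-\tau,0])|\le\tau\sum_{i\ge j}\varepsilon_i(\rho_ir_i)^{n-p}\le C\varepsilon_j\,\tau\operatorname{Cap}_p(X_j).$$
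This proves (2). ∎

## 6. The range $q=p>p_c$

Section 3 and Theorem C prove the "only if" part of Theorem A. For $q=p=2$, property (U) follows from the criterion of [EG] and the subadditivity of thermal capacity.

Now let $q=p>p_c$ with $p\ne2$. For a compact subset $K$ of a cylinder $D=B\times I$ over a ball $B$, let $\operatorname{cap}_a(K,D)$ be the mass of the Riesz measure of the balayage of $a\mathbf 1_K$. Let $\tau_j=2^{-j}$. Define $\omega_a(j;E)$ as the supremum of those $h\in(0,a]$ for which, with $r$ given by $h^{2-p}r^p=\tau_j$,
$$\operatorname{cap}_a\big(E\cap(\overline B_r\times[-4\tau_j,-2\tau_j]),\ B_{8L_0r}\times(-5\tau_j,\tau_j)\big)>C_*hr^n.$$
The supremum of the empty set is $0$. By [AP1, Theorem 1.2], there are $L_0$ and $C_*$, depending only on $n,p$, such that the origin is regular if and only if $\sum_j\omega_a(j;\Theta^c)=\infty$ for every $a>0$.

The equivalence of capacities in [MS, Theorem 1.1], together with the scaling in (F1), gives for every $p>1$
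$$\operatorname{cap}_a(K,D)\asymp\inf_\varphi\Big\{a^{p-1}\|\nabla\varphi\|_{L^p(D)}^p+a\sup_I\|\varphi\|_{L^2(B)}^2+a^{\frac1{p-1}}\|\varphi_t\|_{L^{p'}(I;W^{-1,p'}(B))}^{p'}\Big\}.$$
The infimum is over $\varphi\in C_0^\infty(B\times\mathbb R)$ with $\varphi\ge\mathbf 1_K$, and the constants depend only on $n,p$.

The sum of admissible functions for $K_1$ and $K_2$ is admissible for $K_1\cup K_2$, and all three powers of $a$ are positive. Hence, for $a=c\min\{a_1,a_2\}$ with $c=c(n,p)$ small,
$$\operatorname{cap}_a(K_1\cup K_2,D)\le\max_{i=1,2}\operatorname{cap}_{a_i}(K_i,D).$$
It follows that
$$\omega_a(j;E_1\cup E_2)\le\omega_{a_1}(j;E_1)+\omega_{a_2}(j;E_2).\tag{13}$$
This proves (U) and completes the proof of Theorem A. ∎

Inequality (13) also holds for $p\le p_c$. By Corollary B, the intrinsic capacity criterion is therefore false in that range for every choice of $L_0$ and $C_*$.

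## 7. Proof of Theorem D

Let $q>2$ and $t_j=-2^{-j}$ for $j\ge1$.

**The domain.** Put $\mu=1/(2q-2)$. For a suitable $c=c(p,q)>0$, the one-dimensional Barenblatt function
$$\mathcal B(x,t)=t^{-\mu}\big(1-c|x_1t^{-\mu}|^{q'}\big)_+^{(q-1)/(q-2)}$$
is $C^1$ and solves (1) classically where its gradient is nonzero. Where $\mathcal B=0$ we have $\mathcal B_t=0$. No $C^2$ function touches it from below on $\{x_1=0\}$, because $q'<2$. So $\mathcal B$ is a supersolution for $t>0$.

Fix $\sigma>0$ with $\mathcal B(0,\sigma)>2$. The kick $\phi(x)=\mathcal B(x/\lambda,\sigma)$ is at least $2$ near $x=0$, and $S_\tau\phi\le(\lambda^q/\tau)^\mu$ by comparison. Taking $\lambda$ small, we find radii with $r_1\le1/2$ and $r_{j+1}<r_j/2$ such that $\overline B_{r_j}\times\{t_j\}$ is $2^{-j-1}$-negligible in $(\frac65t_j,\frac45t_j)$. By Lemma 3, the origin is irregular for the domain
$$\Theta=Q\setminus\bigcup_j\big(\overline B_{r_j}\times\{t_j\}\big).$$

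**The barrier.** For $k=q/(q-2)>1$, the function $\Delta_p^q|x|^k$ is a constant multiple of $|x|^k$. Hence, for small $c_1>0$, the function $P=c_1(2+t)|x|^k$ is a strict classical supersolution for $x\ne0$ and $-1\le t\le0$.

Take $\psi_j\in C_0^\infty(B_{r_j})$ with $0\le\psi_j\le1$ and $\psi_j=1$ on $B_{r_j/2}$. Choose $\delta_j>0$ so small that $\|\delta_j\psi_j\|_{C^1}\le2^{-j}$, and that $P+\delta_j\psi_j$ is a classical supersolution with nonvanishing gradient on $\{r_j/2\le|x|\le r_j\}\times[-1,0]$. Define
$$w(x,t)=P(x,t)+\sum_{j:\,t_j>t}\delta_j\psi_j(x).$$

The jumps of $w$ lie in the removed discs, so $w\in C^1(\Theta)$. Off the axis $x=0$, $w$ is locally a constant plus either $P$ or one function $P+\delta_j\psi_j$. On the axis, $\nabla w=0$ and $w_t=0$. By (F2), $w$ is a supersolution in $\Theta$.

Finally, $w\ge c_1|x|^k$ everywhere, and $w\ge\delta_j\psi_j$ for $t<t_j$. Thus $w$ is positive and has positive lower limit at every boundary point other than the origin. At the origin it tends to $0$. So $w$ is a barrier. ∎
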